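\documentclass{amsart}
\usepackage{amssymb}
\newcommand\RR{\mathbb{R}}
\newcommand\im{\operatorname{Im}}
\newcommand\re{\operatorname{Re}}
\newcommand\Op{\operatorname{Op}}
\newcommand\Hess{\operatorname{Hess}}
\newcommand\Div{\operatorname{div}}
\newcommand\pa{\partial}
\newcommand\ep{\epsilon}
\newcommand\vr{\varrho}
\newcommand\gb{g_{\mathrm b}}
\newcommand\Hb{H_{\mathrm b}}
\newcommand\Hr{H_{\mathrm{sc,b,res}}}
\newcommand\Diffb{\mathrm{Diff}_{\mathrm b}}
\newcommand\CIc{C_c^\infty}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\cD{\mathcal D}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\ang[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

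\title[Resolvent near zero energy without an asymptotic cone]{Resolvent near zero energy on spaces without an asymptotic cone: the exact range of the Lagrangian estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vasy proved a uniform low energy resolvent estimate with Lagrangian regularity on asymptotically conic spaces. We give necessary and sufficient conditions for this estimate when the metric and the lower order terms are only symbols of the scale invariant orders, with no limit at infinity and no smallness or convexity. The admissible orders are determined by a single exponent of the geodesic flow.
\end{abstract}

\maketitle

\section{Introduction and outline}

Our aim is to determine exactly when the low energy resolvent estimate of Vasy \cite{V} holds, in a class of spaces much larger than the asymptotically conic ones for which it was proved. Let $X$ be a compact connected manifold of dimension $n\geq2$ with boundary $Y\neq\emptyset$. Fix a boundary defining function $x$ and a collar with coordinates $(x,y)$, and put $\vr=1/x$, $t=\log\vr$. The b-differential operators are generated by $\pa_t$ and $\pa_y$, and $S^m$ consists of the functions all of whose b-derivatives are $O(\vr^m)$. For a metric $g$ on $X^\circ$ and a perturbation $P(\sigma)$ of $\Delta_g-\sigma^2$, where $\Delta_g\geq0$, set
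$$
\hat P(\sigma)=e^{-i\sigma/x}P(\sigma)e^{i\sigma/x}.
$$
The resolved scattering-b Sobolev spaces $\Hr^{s,r,l}$ of \cite{V} are recalled in Section~\ref{sec:spaces}; for $s=r-l$ they are the b-Sobolev spaces $\Hb^{s,l}=x^l\Hb^s$ based on $L^2(g)$. We say that {\em \eqref{E} holds} for the orders $s,r,l,\alpha$ if there are $\sigma_0,C>0$ such that, for $0<|\sigma|\leq\sigma_0$ and $\im\sigma\geq0$, the map
$$
\hat P(\sigma):\{u\in\Hr^{s,r,l}:\ \hat P(\sigma)u\in\Hr^{s-2,r+1,l+1}\}\to\Hr^{s-2,r+1,l+1}
$$
is invertible and
\begin{equation}\tag{E}\label{E}
\|(x+|\sigma|)^\alpha u\|_{\Hr^{s,r,l}}\leq C\|(x+|\sigma|)^{\alpha-1}\hat P(\sigma)u\|_{\Hr^{s-2,r+1,l+1}}.
\end{equation}
Suppose that $g$ differs from a conic metric $g_0=d\vr^2+\vr^2g_Y$ by $O(x)$, with a leading term, and that there is no zero energy nullspace. Then \cite[Theorem~1.1]{V} gives \eqref{E} for $l<-1/2<r$ and $|\alpha-l-1|<(n-2)/2$.

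Low energy resolvents were studied by Jensen and Kato \cite{JK} on Euclidean space, and in geometric settings by Guillarmou and Hassell \cite{GH}, Bony and H\"afner \cite{BH}, Bouclet and Royer \cite{BR}, and Rodnianski and Tao \cite{RT}, among others. Hintz \cite{H1,H2} has developed uniform low energy estimates for tensorial operators with scaling critical terms, including operators with zero energy bound states. In all of these works the metric converges to a conic one at a polynomial rate. At positive energies, Ito and Skibsted \cite{IS2} obtained first order radiation condition bounds on general convex ends. The eikonal equation for metrics which are symbols of order zero was studied by Cruz-Sampedro and Skibsted \cite{CS}.

Our only assumptions on the metric are
\begin{equation}\label{eq:metric}
\begin{gathered}
\gb=x^2g\ \text{and its inverse have $S^0$ coefficients in the coordinates $(t,y)$},\\
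|d\vr|_g^2-1\in S^{-1}.
\end{gathered}
\end{equation}
The second one says that $\vr$ is the correct phase: $\hat P(\sigma)$ contains the term $\sigma^2(|d\vr|_g^2-1)$, which has to gain an order of decay. Let $P$ be formally self-adjoint with
\begin{equation}\label{eq:P}
P-\Delta_g\in S^{-2}\Diffb^1(X).
\end{equation}

In this generality there is no normal operator, and we use limit operators, in the spirit of \cite{RRS}. Let $\delta_\ep(x,y)=(\ep x,y)$. Every sequence $\ep\to0$ has a subsequence along which
$$
\ep^2\delta_\ep^*g\to g_\infty,\qquad \ep^{-2}\delta_\ep^*P(\delta_\ep)_*\to P_\infty
$$
in $C^\infty_{\mathrm{loc}}$ on $\cC=(0,\infty)_x\times Y$. We call any such pair a {\em limit}. The set of limits is compact and dilation invariant. We have $|d\vr|_{g_\infty}=1$, but $g_\infty$ need be neither conic nor homogeneous. We call $E$ an {\em eigenvalue} of the limit if $P_\infty w=Ew$ for some $w\neq0$ with $(1+x)w\in L^2(\cC,g_\infty)$.

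Parametrize the geodesics of $g_\infty$ by the arclength $\tau\in\RR$ of $x^2g_\infty$, and let $\theta\in[0,\pi]$ be the angle between the velocity and $\operatorname{grad}\vr$. On a non-radial geodesic $0<\theta<\pi$. In this case let $\mathbf e$ be the unit vector in the direction of the component of the velocity tangent to the level set of $\vr$, and put
\begin{equation}\label{eq:kappa}
K=\vr\Hess\vr(\mathbf e,\mathbf e),\qquad
\kappa=\lim_{T\to\infty}\frac1T\inf\int_0^TK\,d\tau.
\end{equation}
The infimum is over all non-radial geodesics of all limits, and the limit in $T$ exists by superadditivity. Thus $\kappa$ is the least average convexity of the spheres seen along a geodesic. On a cone $K\equiv1$.

\begin{thm}\label{thm:main}
Assume \eqref{eq:metric} and \eqref{eq:P}, with $P$ formally self-adjoint. Let $P(\sigma)=P-\sigma^2$ and $s,r,l,\alpha\in\RR$. Then \eqref{E} holds if and only if
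\begin{enumerate}
\item[(i)] $l<-\frac12<r$ and $r+\frac12<\kappa(r-l)$;
\item[(ii)] $P:\Hb^{2,l-\alpha}\to\Hb^{0,l-\alpha+2}$ is invertible;
\item[(iii)] no limit has a non-zero eigenvalue.
\end{enumerate}
In this case $e^{i\sigma/x}\hat P(\sigma)^{-1}e^{-i\sigma/x}$ agrees on $\CIc(X^\circ)$ with $(P-\sigma^2)^{-1}$ for $\im\sigma>0$, and with its boundary values for real $\sigma$.

Condition {\rm(iii)} holds automatically in each of the following cases:
\begin{enumerate}
\item[(A)] the $t$-derivatives of the coefficients of $\gb$ and $x^{-2}P$ tend to $0$ as $t\to\infty$;
\item[(B)] $K\geq c_0>0$ on all limits, and $P\geq0$ on test functions supported near $Y$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:Lap}
For $P=\Delta_g$, in either case {\rm(A)} or case {\rm(B)}, \eqref{E} holds if and only if {\rm(i)} holds and $|\alpha-l-1|<(n-2)/2$.
\end{cor}

In the setting of \cite[Theorem~1.1]{V} we have $\kappa=1$ and (A) holds. For $\alpha$ in the stated interval the operator in (ii) is Fredholm of index zero, so we recover that theorem. It also lists the orders $r<-1/2<l$. These follow by duality, since $\hat P(\sigma)^*=\hat P(\bar\sigma)$, and so belong to the half plane $\im\sigma\leq0$, as in \cite[Section~4]{V}.

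\begin{rem}
The examples of Section~\ref{sec:ex} show what is gained. The estimate holds for $\Delta_g$, with all the orders of \cite{V}, for every metric $d\vr^2+\vr^2g_Y(t)$ satisfying \eqref{eq:metric} with $K\geq c_0>0$, for instance $d\vr^2+\vr^2(2+\sin\log\vr)^2g_Y$. It also holds with all these orders for some metrics whose spheres are nowhere convex. On the other hand, arbitrarily small order zero perturbations of the Euclidean metric can have $\kappa<1$. Then each additional order of Lagrangian regularity costs exactly $1-\kappa$ orders of decay, since the last inequality in (i) reads $l<-1/2-(1-\kappa)(r-l)$. If $\kappa\leq0$, the estimate fails for all orders.

Condition (iii) does not follow from (i) and (ii), see Example~\ref{ex:periodic}. We do not know whether it can fail for $P=\Delta_g$ when $\kappa>0$.
\end{rem}

The conjugation, the spaces, and the use of the weight as a commutant are due to Vasy \cite{V,V2}. Two things change here. First, the weight is no longer monotone along the Hamilton flow. We correct it by averaging along the flow, a device familiar from dynamics and radial point estimates \cite{FS}, \cite[Appendix~E]{DZ}. We do so in a calculus with a large parameter, which gives an estimate {\em without error terms} in $x\ll|\sigma|$. Second, the region $x\sim|\sigma|$ is treated by compactness, using all the limits at once. The necessity of (i) is proved with Gaussian beams.

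Section~\ref{sec:op} describes a larger class of operators, not necessarily self-adjoint, and states the general result, Theorem~\ref{thm:gen}. Section~\ref{sec:spaces} sets up the spaces and the calculus. Section~\ref{sec:symb} contains the estimates in $x\ll|\sigma|$ and their converse, and Section~\ref{sec:lim} proves Theorem~\ref{thm:gen}. In Section~\ref{sec:sa} we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:Lap}. Section~\ref{sec:ex} gives examples.

\section{The operator}\label{sec:op}

Let $g$ satisfy \eqref{eq:metric}. Adjoints and $L^2$ norms refer to $g$, while lengths of covectors refer to $\gb$ unless a subscript says otherwise. We consider
\begin{equation}\label{eq:family}
P(\sigma)=\Delta_g+x^2B+\sigma(x\gamma+x^2Q')-\sigma^2(1-R),
\end{equation}
where $B,Q'\in S^0\Diffb^1(X)$, $\gamma\in S^0$ and $R\in S^{-1}$ may be complex. This includes the scalar families of \cite[Section~2]{V}. The limits of $\ep^{-2}\delta_\ep^*P(\ep\sigma)(\delta_\ep)_*$ have the form
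$$
P_\infty(\sigma)=\Delta_{g_\infty}+x^2B_\infty+\sigma x\gamma_\infty-\sigma^2.
$$
We omit the subscript $\infty$ on the coefficients of a limit.

Let $B_1$ be the principal symbol of $B$ and let $V$ be the $\gb$-gradient of $t$. The operator $\mathsf V=V+\frac12\Div_gV$ is skew-adjoint. Since $V=\vr\operatorname{grad}_g\vr$,
$$
e^{-i\sigma\vr}\Delta_ge^{i\sigma\vr}=\Delta_g-2i\sigma x^{1/2}\mathsf Vx^{1/2}+\sigma^2|d\vr|_g^2.
$$
Hence, modulo $\sigma\,(x^2S^0\Diffb^1+\sigma xS^0)$,
\begin{equation}\label{eq:Phat}
\hat P(\sigma)=P(0)-2i\sigma x^{1/2}\mathsf Vx^{1/2}+\sigma x\big(\gamma+B_1(dt)\big).
\end{equation}
For the limits this formula is exact.

Put $k=r-l$ and $\Gamma(\zeta)=\frac12\im(\gamma+B_1(\zeta))$. Along a non-radial geodesic of a limit, let $\zeta$ be the unit covector dual to the velocity, and let
$$
F=(r+\tfrac12)\cos\theta-kK\cos^2(\theta/2)+\Gamma(\zeta).
$$
Define
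$$
\Theta(r,l)=\lim_{T\to\infty}\frac1T\sup\int_0^TF\,d\tau,\qquad
l_0=-\frac12-\lim_{T\to\infty}\frac1T\sup\int_0^T\Gamma(dt)\,d\tau.
$$
The first supremum is over non-radial geodesics and the second over integral curves of $V$, in all limits. Both are subadditive in $T$. Write $\cX_\sigma$ and $\cY_\sigma$, on $X$ or on $\cC$, for the spaces with the weighted norms applied to $u$ and to $\hat P(\sigma)u$ in \eqref{E}.

\begin{thm}\label{thm:gen}
Let $P(\sigma)$ be as in \eqref{eq:family} and $s,r,l,\alpha\in\RR$. If \eqref{E} holds, then
\begin{enumerate}
\item[(a)] $\Theta(r,l)<0$;
\item[(b)] $P(0):\Hb^{2,l-\alpha}\to\Hb^{0,l-\alpha+2}$ is invertible;
\item[(c)] for every limit and every $\sigma\neq0$ with $\im\sigma\geq0$, the operator $\hat P_\infty(\sigma)$ has trivial nullspace in $\cX_\sigma$.
\end{enumerate}
Conversely, if $l<l_0$ and {\rm(a)--(c)} hold, then \eqref{E} holds.
\end{thm}

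We shall see that (a) implies $l<l_0$ both for the operators of Theorem~\ref{thm:main} and for those of \cite{V}. First we interpret $F$. Differentiating $d\vr/d\tau=\vr\cos\theta$ along a geodesic of a limit gives
\begin{equation}\label{eq:theta}
\dot t=\cos\theta,\qquad\dot\theta=-K\sin\theta,\qquad\frac d{d\tau}\log\tan\frac\theta2=-K.
\end{equation}
For $b_0\in\RR$ consider, on a limit, the Hamiltonian
\begin{equation}\label{eq:p}
p=\tfrac12b_0x|\xi|^2+\xi(V).
\end{equation}
On $\{p=0\}$ the velocity is dual to the unit covector $\zeta=dt+b_0x\xi$. If $b_0\neq0$, then $p=(2b_0x)^{-1}(|b_0\xi+d\vr|_g^2-1)$. The null bicharacteristics therefore project to geodesics, and $|\xi|=2\sin(\theta/2)/(|b_0|x)$ on them. By \eqref{eq:theta}, over a non-radial geodesic
\begin{equation}\label{eq:intF}
\int_0^TF\,d\tau=(l+\tfrac12)\big(t(T)-t(0)\big)+\int_0^T\Gamma(\zeta)\,d\tau+k\log\frac{|\xi(T)|}{|\xi(0)|}.
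\end{equation}
The right side makes sense, and is continuous, for every $b_0$ and every null bicharacteristic with $\xi\neq0$. By scaling we may assume $x(0)=|\xi(0)|=1$. Then $b_0=-2\xi(V)|_{\tau=0}$, and the non-radial case $0<|b_0|<2$ is dense. {\em So an upper bound for $\int_0^TF$ on all non-radial geodesics bounds the right side of \eqref{eq:intF} on all null bicharacteristics with $\xi\ne0$.}

\begin{lemma}\label{lem:Theta}
If $\Gamma\equiv0$, then $l_0=-1/2$, and $\Theta(r,l)<0$ is equivalent to condition {\rm(i)} of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
The value of $l_0$ is clear. Put $a=r+1/2$. We first show that
\begin{equation}\label{eq:Theta}
\kappa>0,\ k>0\quad\Longrightarrow\quad\Theta=\max(-a,a-k\kappa).
\end{equation}
On incoming radial geodesics the right side of \eqref{eq:intF} is $-aT$, so $\Theta\geq-a$. If $\kappa>0$, then by \eqref{eq:theta} each non-radial geodesic has a time $\tau_*$ with $\theta=\pi/2$, and $\theta$ tends to $0$, resp.\ $\pi$, uniformly exponentially as $\tau-\tau_*\to+\infty$, resp.\ $-\infty$. Up to an error with uniformly bounded integral, $F=-a$ before $\tau_*$ and $F=a-kK$ after $\tau_*$. This gives the upper bound in \eqref{eq:Theta}. Now split any segment at $\tau_*$ and reverse the first piece, which does not change $K$. Then $\int(a-kK)$ is, up to $O(1)$, a sum of two integrals of $F$. Thus $a-k\kappa\leq\Theta$, and \eqref{eq:Theta} follows.

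Condition (i) implies $k>0$ and $\kappa>0$, hence $\Theta<0$. Conversely, suppose $\Theta<0$; as above, $a>0$. When $b_0=0$, $\xi$ is a covector on the level sets of $t$, transported by the flow of $V$. This flow maps level sets onto level sets, and their $\gb$-volumes are uniformly comparable. Hence $|\xi(T)|/|\xi(0)|$ is at least $C^{-1}$ on some bicharacteristics and at most $C$ on others, with $C$ independent of $T$. Whatever the sign of $k$, \eqref{eq:intF} gives $l+1/2\leq\Theta<0$. In particular $k>0$. Finally, the values of $F$ on a geodesic and on its reverse add up to $-kK$, so $k\kappa\geq-2\Theta>0$. Now \eqref{eq:Theta} gives (i).
\end{proof}

\begin{rem}
For the families of \cite[Section~2]{V} there is only one limit, $K=1$, and $B_1(dt)=-\beta$ in the notation used there. Geodesics converge exponentially to radial ones at both ends, so (a) says that on $Y$
$$
r>-\tfrac12+\tfrac12\im(\beta+\gamma),\qquad l<-\tfrac12+\tfrac12\im(\beta-\gamma).
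$$
The second inequality is $l<l_0$. These are the inequalities of \cite[Theorem~2.5]{V}.

Condition (c) is not listed in that theorem. Its proof uses \cite[Proposition~5.4]{V}, which provides (c) when the skew-adjoint part is small, and in \cite{H1} invertibility of the corresponding model is a hypothesis. The condition cannot be omitted. For $P(\sigma)=\Delta+i(n-1)\sigma x-\sigma^2$ on $\RR^n$, $n\geq3$, we have $\hat P_\infty(\sigma)=\Delta-2i\sigma\pa_\vr$. Conditions (a) and (b) read $r>n/2-1$, $l<-n/2$ and $-n/2<l-\alpha<n/2-2$. For these orders the constants lie in $\cX_\sigma$, so (c) and \eqref{E} fail.
\end{rem}

\section{Resolved spaces and the calculus}\label{sec:spaces}

We describe the spaces by unit cells for $\gb$; see \cite{H3} for this point of view. Cover $X^\circ$ by finitely many interior charts and by the integer translates in $t$ of finitely many product charts. Let $\chi_j$ be a subordinate partition of unity with uniformly bounded derivatives, and let $z_j\in\operatorname{supp}\chi_j$. For a weight $M(z,\xi)$ put
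\begin{equation}\label{eq:norm}
\|u\|_M^2=\sum_jx(z_j)^{-n}\|M(z_j,D)(\chi_ju)\|_{L^2(\RR^n)}^2.
\end{equation}
The space $\Hr^{s,r,l}$ corresponds to
$$
M=x^{-l}\ang\xi^{r-l}\Big\langle\frac{x\xi}{x+|\sigma|}\Big\rangle^{s-r+l}.
$$
This is an elliptic symbol of order $(s,r,l,l,0)$ in the sense of \cite[Section~3]{V}, so the norm is uniformly equivalent to the one defined there. The same definition applies on $\cC$. Test functions are dense, and the dual space has the weight $1/M$.

We use the standard uniform calculus in these charts \cite[Chapter~18]{Ho}, with a parameter $N\geq1$; it is the semiclassical calculus with parameter $1/N$. Put $\ang\xi_N=(N^2+|\xi|^2)^{1/2}$. Our weights are products of powers of $\ang\xi_N$, of positive functions of $z$ whose logarithms have bounded derivatives, and of $\ang{h\xi}$, where $h\leq1/N$ is such a function. The class $S(M)$ is defined by
$$
|\pa_z^\beta\pa_\xi^{\beta'}a|\leq C_{\beta\beta'}M\ang\xi_N^{-|\beta'|},
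$$
uniformly in the chart and in all parameters. We quantize with kernels supported within distance $1$ of the diagonal. For $a\in S(M)$ we have $\|\Op(a)u\|_{M'}\leq C\|u\|_{MM'}$. In the expansions of products and adjoints each term gains a factor $\ang\xi_N^{-1}\leq N^{-1}$. In particular, for large $N$, elliptic estimates and G\aa rding's inequality for positive elliptic symbols hold without error terms.

Let $\cD_\sigma=\{u\in\cX_\sigma:\hat P(\sigma)u\in\cY_\sigma\}$, with the graph norm.

\begin{lemma}\label{lem:pert}
If $B'\in S^0\Diffb^1$ and $c\in S^0$, then $x^2B'+\sigma xc:\cX_\sigma\to\cY_\sigma$ is bounded, uniformly in $\sigma$, by finitely many seminorms of $B'$ and $c$. Moreover $\CIc$ is dense in $\cD_\sigma$. The same statements hold for the limits, and for the adjoints acting from $\cY_\sigma^*$ to $\cX_\sigma^*$.
\end{lemma}

\begin{proof}
With $h=x/(x+|\sigma|)$, the quotient of the weights of $\cX_\sigma$ and $\cY_\sigma$ is $x(x+|\sigma|)\ang{h\xi}^2$. This dominates $x^2\ang\xi+|\sigma|x$, which proves the first claim. It follows that $[\hat P(\sigma),\chi(\ep t)]$ has norm $O(\ep)$ for $\chi\in\CIc(\RR)$. Hence compactly supported elements are dense in $\cD_\sigma$, and these can be approximated in $H^s$ by test functions. The other cases are identical.
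\end{proof}

The terms omitted in \eqref{eq:Phat} thus have norm $O(|\sigma|)$ from $\cX_\sigma$ to $\cY_\sigma$. By a Neumann series they do not affect the validity of \eqref{E}. {\em In Sections~\ref{sec:symb} and~\ref{sec:lim} we therefore take $\hat P(\sigma)$ to be given exactly by \eqref{eq:Phat}.}

Finally, for functions supported in the collar, uniformly in $\ep$ and $\sigma$,
\begin{equation}\label{eq:scale}
\|u\|_{\cX_{\ep\sigma}}\asymp\ep^{\alpha-l-n/2}\|\delta_\ep^*u\|_{\cX_\sigma},\qquad
\|f\|_{\cY_{\ep\sigma}}\asymp\ep^{\alpha-l-2-n/2}\|\delta_\ep^*f\|_{\cY_\sigma}.
\end{equation}
So an estimate $\|u\|_{\cX_\sigma}\leq C\|\hat P(\sigma)u\|_{\cY_\sigma}$ for test functions and small $\sigma$ passes to all limits and all sizes of $\sigma$, with a uniform constant. The same is true if $x/|\sigma|$ is restricted on $\operatorname{supp}u$, and for the adjoint estimate.

\section{Symbolic estimates}\label{sec:symb}

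Write $\sigma=|\sigma|e^{i\omega}$ with $\omega\in[0,\pi]$, and put $h=x/|\sigma|$, $b=h\cos\omega$. We work with
\begin{equation}\label{eq:L}
L=\frac i{2\sigma}x^{-1/2}\hat P(\sigma)x^{-1/2}
=(\sin\omega+i\cos\omega)\Big(G+\frac h2\tilde B\Big)+\mathsf V+\frac i2\big(\gamma+B_1(dt)\big).
\end{equation}
Here $G=(2|\sigma|)^{-1}x^{-1/2}\Delta_gx^{-1/2}\geq0$, and $\tilde B=x^{1/2}Bx^{-1/2}$ has principal symbol $B_1$. The leading part of the symbol of $L$ is $q+ip$, where
$$
q=\tfrac12h\sin\omega\,|\xi|^2,\qquad p=\tfrac12b|\xi|^2+\xi(V).
$$
Integration by parts and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:Gpos}
\re\ang{(G+\tfrac h2\tilde B)v,v}\geq\tfrac14\|h^{1/2}|dv|\|^2-C\|h^{1/2}v\|^2.
\end{equation}

\begin{prop}\label{prop:far}
Suppose $\Theta(r,l)<0$ and $l<l_0$. There are $\Lambda,C$ such that
\begin{equation}\label{eq:far}
\|u\|_{\cX_\sigma}\leq C\|\hat P(\sigma)u\|_{\cY_\sigma}
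\end{equation}
whenever $0<|\sigma|\leq1$, $\im\sigma\geq0$ and $u\in\CIc(\{0<x<|\sigma|/\Lambda\})$.
\end{prop}

\begin{proof}
We take $\Lambda=N^3$ with $N$ large. Symbols are then needed only where $h\leq N^{-2}$. There $x\leq N^{-2}$, so we may assume $1/2\leq|dt|\leq3/2$. Let $m=s-k-1$ and
$$
M=x^{-l-1/2}\ang\xi_N^k\ang{h\xi}^m,\qquad\|u\|_\pm=\|u\|_{M\ang{h\xi}^{\pm1}}.
$$
It suffices to prove $\|u\|_+\leq C\|Lu\|_-$ for one fixed $N$. The constants below are independent of $N$ and $\sigma$.

{\em Step 1: decay of the weight on average.} Let
$$
F_N=H_p\log\big(x^{-l-1/2}\ang\xi_N^k\big)+\Gamma(dt+b\xi).
$$
By hypothesis we can fix $T$ such that, in all limits, $\int_0^TF\leq-2$ on non-radial geodesics and $\int_0^T(l+\frac12+\Gamma(dt))\leq-2$ on integral curves of $V$. We claim that for large $N$
\begin{equation}\label{eq:avg}
\int_0^TF_N\,d\tau\leq-1
\end{equation}
on every null bicharacteristic of $p$ starting in $h\leq N^{-2}$. The integral equals
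$$
I+k\log\frac{\ang{\xi(T)}_N}{\ang{\xi(0)}_N},\qquad I=(l+\tfrac12)\big(t(T)-t(0)\big)+\int_0^T\Gamma(dt+b\xi)\,d\tau.
$$
Suppose \eqref{eq:avg} fails along a sequence with $N\to\infty$. Dilate so that the curves start at $x=1$, and pass to a subsequence along which the coefficients converge to a limit. If $\xi\equiv0$ along a subsequence, the curves converge to an integral curve of $V$, so $\lim I\leq-2$, a contradiction.

Otherwise put $\eta=\xi/|\xi(0)|$. Since $|b\xi|\leq3$ on $\{p=0\}$, a subsequence of the curves $(z,\eta)$ converges to a null bicharacteristic of \eqref{eq:p} with $b_0=\lim b(0)|\xi(0)|$. By the observation following \eqref{eq:intF}, $\lim(I+k\log|\eta(T)|)\leq-2$. If $b_0\neq0$, then $|\xi(0)|\geq cN^2$, so $\ang{\xi(T)}_N/\ang{\xi(0)}_N$ has the same limit as $|\eta(T)|$. If $b_0=0$, the limiting curve lies over an integral curve of $V$, so also $\lim I\leq-2$; and $\ang{\xi(T)}_N/\ang{\xi(0)}_N$ always lies between $1$ and $|\eta(T)|$. In both cases $\limsup\int_0^TF_N\leq-2$. This proves \eqref{eq:avg}.

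{\em Step 2: the commutant.} Let $\chi=\chi_0(b^2|\xi|^2)$, with $\chi_0\in\CIc(\RR)$ real and equal to $1$ near $[0,9]$. The $z$-components of $\chi H_p$ lie in $S(1)$ and its $\xi$-components lie in $S(\ang\xi_N)$. Hence its flow preserves $S(1)$ for bounded times. Also $\chi F_N\in S(1)$, so
$$
\psi=\int_0^T(1-\tau/T)\,(\chi F_N)\circ\exp(\tau\chi H_p)\,d\tau\in S(1).
$$
On $\{p=0\}$ we have $\chi=1$, and integration by parts gives
$$
F_N+H_p\psi=\frac1T\int_0^TF_N\circ\exp(\tau H_p)\,d\tau\leq-\frac1T.
$$
Let $\vartheta>0$ be a smooth function of $|h\xi|$, equal to $1$ for $|h\xi|\leq5$ and to $|h\xi|^m$ for $|h\xi|\geq6$. Put
$$
a=x^{-l-1/2}\ang\xi_N^k\,\vartheta\,e^\psi,\qquad\mathsf e=-H_p\log a-\Gamma(dt+b\xi).
$$
Then $a$ is elliptic in $S(M)$, $\mathsf e\in S(\ang{h\xi})$, and $\mathsf e\geq1/T$ on $\{p=0,\ |h\xi|<5\}$. We claim that for large $C_1$
\begin{equation}\label{eq:pos}
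\mathsf e+C_1\frac{p^2+q^2}{\ang\xi_N^2}\geq c\ang{h\xi}^2.
\end{equation}
If $|h\xi|\geq4$, this follows from $|q+ip|\geq h|\xi|^2/8$. For $|h\xi|\leq4$, note that each fiber of $\{p=0\}$ is the sphere $|b\xi+dt|=|dt|$, or a hyperplane if $b=0$, and its distance from $\xi$ is at most $4|p|$. So the symbol estimates give $\mathsf e\geq1/(2T)$ where $|p|\leq\delta\ang\xi_N$, for a small fixed $\delta$. Where $|p|\geq\delta\ang\xi_N$, the second term of \eqref{eq:pos} dominates. This proves \eqref{eq:pos}.

{\em Step 3: the estimate.} Let $A=\Op(a)$ and $v=Au$. The symbol of $L$ lies in $S(\ang\xi_N\ang{h\xi})$ and equals $q+ip$ modulo $S(\ang{h\xi})$. Therefore
$$
AL=\big(L+\Op(iH_q\log a-H_p\log a)\big)A
$$
modulo an operator with weight $M\ang{h\xi}\ang\xi_N^{-1}$. Apply this to $u$, pair with $v$ and take real parts. In \eqref{eq:L} the terms $i\cos\omega\,G$ and $\mathsf V$ drop out. The terms with the factor $\sin\omega\geq0$ are bounded below by $-CN^{-2}\|v\|^2$, by \eqref{eq:Gpos}. The symbol of the remaining terms has real part $-\Gamma(dt+b\xi)+O(h)$. The symbol $iH_q\log a\in S(\ang{h\xi})$ is imaginary. Hence
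$$
\re\ang{\Op(\mathsf e)v,v}\leq\re\ang{ALu,v}+CN^{-1}\|u\|_+^2\leq C\|Lu\|_-\|u\|_++CN^{-1}\|u\|_+^2.
$$
Next, $\Op((q+ip)\ang\xi_N^{-1})A$ has the same principal symbol as $\Op(\ang\xi_N^{-1})AL$. Since $\ang\xi_N\geq\ang{h\xi}$,
$$
\|\Op((q+ip)\ang\xi_N^{-1})v\|\leq C\|Lu\|_-+CN^{-1}\|u\|_+.
$$
For large $N$, ellipticity gives $\|u\|_+\leq C\|v\|_{\ang{h\xi}}$. So \eqref{eq:pos} and G\aa rding's inequality give
$$
\|u\|_+^2\leq C\big(\|Lu\|_-\|u\|_++\|Lu\|_-^2+N^{-1}\|u\|_+^2\big).
$$
We fix $N$ large and absorb the last term.
\end{proof}

\begin{prop}\label{prop:index}
Suppose $\Theta(r,l)<0$ and $l<l_0$. If $|\sigma|\leq1$ and $\im\sigma>0$, then $\hat P(\sigma):\cD_\sigma\to\cY_\sigma$ is Fredholm of index zero.
\end{prop}

\begin{proof}
Here constants may depend on $\sigma$. For $\nu\geq0$ let $\hat P_\nu=\hat P(\sigma)-2i\nu\sigma x$. This is a continuous family of operators $\cD_\sigma\to\cY_\sigma$. It replaces $L$ by $L+\nu$ and $\Gamma$ by $\Gamma-\nu$, so Proposition~\ref{prop:far} applies to each member. With interior elliptic estimates and Lemma~\ref{lem:pert} we get
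$$
\|u\|_{\cX_\sigma}\leq C\big(\|\hat P_\nu u\|_{\cY_\sigma}+\|\chi u\|_{H^{s-1}}\big),\qquad u\in\cD_\sigma,
$$
for some $\chi\in\CIc(X^\circ)$. Thus $\hat P_\nu$ is semi-Fredholm, and its index is independent of $\nu$. It remains to show that it is invertible for large $\nu$.

Let $M=x^{-l-1/2}\ang\xi^k\ang{x\xi}^{s-k-1}$ and $\|u\|_\pm=\|u\|_{M\ang{x\xi}^{\pm1}}$, now on all of $X$. Take $A=\Op(M(z,\xi/N))$ with $N$ large and fixed. For $u\in\CIc$ and $v=Au$ we have $\|u\|_+\leq C(\|v\|+\|x|dv|\|)$ and $\|[A,L]u\|\leq C\|u\|_+$. Since $\sin\omega>0$, \eqref{eq:L} and \eqref{eq:Gpos} give, for large $\nu$,
$$
\re\ang{A(L+\nu)u,v}\geq c\|x^{1/2}|dv|\|^2+(\nu-C)\|v\|^2-C\|u\|_+\|v\|\geq c'\|u\|_+^2.
$$
Hence $\|u\|_+\leq C\|(L+\nu)u\|_-$. The same argument applies to $L^*+\nu$, with $1/M$ in place of $M$. By Lemma~\ref{lem:pert} both estimates extend to the maximal domains. So $\hat P_\nu$ is injective, and its range is closed and has trivial annihilator.
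\end{proof}

We now prove that the dynamical condition is necessary.

\begin{prop}\label{prop:nec}
If \eqref{E} holds, then $\Theta(r,l)<0$.
\end{prop}

\begin{proof}
By \eqref{E}, duality and \eqref{eq:scale}, there is $C$ such that
\begin{equation}\label{eq:limest}
\|u\|_{\cX_\sigma}\leq C\|\hat P_\infty(\sigma)u\|_{\cY_\sigma},\qquad
\|u\|_{\cY_\sigma^*}\leq C\|\hat P_\infty(\sigma)^*u\|_{\cX_\sigma^*}
\end{equation}
for all limits, all $u\in\CIc(\cC)$ and all $\sigma\neq0$ with $\im\sigma\geq0$. Fix a limit and a non-radial geodesic. Lift it to a null bicharacteristic $(z(\tau),\xi(\tau))$ of \eqref{eq:p} with $b_0=1$.

{\em Step 1: reduction to the geodesic.} On $\RR_{t_*}\times\cC$ consider the wave operator $\square=x^{-1/2}\hat P_\infty(i\pa_{t_*})x^{-1/2}$. With $-\sigma$ dual to $t_*$, the skew-adjoint part of $\frac i2\square$ has principal symbol $i(\frac x2|\xi|^2+\sigma\xi(V))$. Its self-adjoint part is of first order, with symbol $-\sigma\Gamma(dt+x\xi/\sigma)$. Our curve lifts to a null bicharacteristic with $\sigma=1$ and
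$$
\dot t_*=-\xi(V)=(1-\cos\theta)/x>0.
$$
In particular its projection to $\RR\times\cC$ has no self-intersections.

Along any compact segment there is therefore a Gaussian beam \cite{Ra}. This is a family $u_\lambda=\lambda^{n/4}a\,e^{i\lambda\phi}$, $\lambda\to\infty$, with the following properties near the segment: $\im\phi$ is comparable to the squared distance from the curve; on the curve $a\neq0$ and $d\phi$ is the given covector; and $\square u_\lambda=O_{L^2}(\lambda^{1/2})$. The densities $|u_\lambda|^2$ converge to a measure $\mathfrak m(\tau)\,d\tau$ on the curve, with $\mathfrak m>0$. For a real test function $\varphi$, the limit of $\lambda^{-1}\re\ang{\frac i2\square u_\lambda,\varphi u_\lambda}$ gives $\int(\frac12\dot\varphi+\Gamma\varphi)\mathfrak m\,d\tau=0$. Thus $\dot{\mathfrak m}=2\Gamma\mathfrak m$.

Let $\chi$ be a function of $t_*$ which, on the curve, is supported inside the segment, and let $\mu\geq0$. Apply the first estimate in \eqref{eq:limest} to $\int e^{i\sigma t_*}x^{-1/2}\chi u_\lambda\,dt_*$, square it, and integrate over the line $\im\sigma=\mu$. By \eqref{eq:norm} and Plancherel's theorem, the two sides are finite sums of squared $L^2$ norms of Fourier multipliers in $(t_*,z)$. These act on the localizations of $e^{-\mu t_*}x^{-1/2}\chi u_\lambda$ and of
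$$
e^{-\mu t_*}x^{1/2}\square(\chi u_\lambda)=-2i\lambda e^{-\mu t_*}x^{1/2}\dot\chi u_\lambda+O_{L^2}(\lambda^{1/2}).
$$
Up to $O(\lambda^{-\infty})$, these functions have frequencies $(\re\sigma,\xi)$ in $\lambda$ times any neighborhood of the points $(1,\xi(\tau))$. The multipliers are polynomially bounded. After rescaling the frequencies by $\lambda$ and dividing by $\lambda^{\alpha+k}$, resp.\ $\lambda^{\alpha+k-1}$, they converge uniformly near these points. Since $x|\xi(\tau)|\leq2$, their limits on the curve are comparable to $x^{-l}|\xi(\tau)|^k$, resp.\ $x^{-l-1}|\xi(\tau)|^k$. Letting $\lambda\to\infty$ we obtain
\begin{equation}\label{eq:Hardy}
\int|w_\mu\chi|^2d\tau\leq C\int|w_\mu\dot\chi|^2d\tau,\qquad
w_\mu=x^{-l-1/2}|\xi|^k\mathfrak m^{1/2}e^{-\mu t_*}.
\end{equation}
The constant is independent of the limit, the geodesic, the segment and $\mu$. By \eqref{eq:intF}, $\dot w_\mu/w_\mu=F-\mu\dot t_*$, which defines $w_\mu$ on all of $\RR$ up to a constant factor.

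We treat the second estimate in \eqref{eq:limest} in the same way, using $\square^*$. This reverses the signs of $\Gamma$ and $\mu$ and inverts the weights. The result is \eqref{eq:Hardy} with $1/w_\mu$ in place of $w_\mu$.

{\em Step 2: decay in the forward direction.} Let $D_\mu=w_\mu\pa_\tau w_\mu^{-1}$ on $L^2(\RR)$. Test functions form a core for the maximal realizations of $D_\mu$ and $D_\mu^*$, and both are bounded below by Step 1. Thus $D_\mu$ is invertible, with $\|D_\mu^{-1}\|\leq C$. Injectivity shows that $w_\mu\notin L^2(\RR)$. Solving $D_\mu u=f$ for a non-zero test function $f\geq0$ shows that $w_\mu$ is square integrable at one end of $\RR$. According as this end is $+\infty$ or $-\infty$, the operator $\pm D_\mu^{-1}$ has the positive kernel
$$
\mathcal K_\mu^\pm(\tau,\tau')=\frac{w_\mu(\tau)}{w_\mu(\tau')}\,1_{\pm(\tau-\tau')>0}.
$$
The two sets $\{\mu\geq0:\|\mathcal K_\mu^\pm\|\leq C\}$ therefore cover $[0,\infty)$. They are closed, by Fatou's lemma. They are disjoint, since boundedness of $\mathcal K^\pm_\mu$ forces $w_\mu\in L^2(\RR_\pm)$. As $\dot t_*>0$, we have $\mathcal K_\mu^-\to\infty$ on $\tau<\tau'$ when $\mu\to\infty$. By connectedness, $\|\mathcal K_0^+\|\leq C$.

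Apply $\mathcal K_0^+$ to the indicator function of $[\tau-1,\tau]$. Since $F$ is bounded, we find that $J(\tau)=\int_\tau^\infty w_0^2$ is comparable to $w_0(\tau)^2=-\dot J(\tau)$. So $J$ and $w_0$ decay exponentially, as in Datko's theorem \cite{Da}. That is, $\int_0^TF\leq C-cT$, with uniform constants.
\end{proof}

\section{Limit operators}\label{sec:lim}

By elliptic regularity, condition (b) of Theorem~\ref{thm:gen} is equivalent to the invertibility of $P(0):\Hb^{s,l-\alpha}\to\Hb^{s-2,l-\alpha+2}$. In $x>|\sigma|$ the norms of these spaces are uniformly equivalent to those of $\cX_\sigma$ and $\cY_\sigma$. In $x>\Lambda|\sigma|$ the difference $\hat P(\sigma)-P(0)$ has norm $O(1/\Lambda)$ between them. Hence (b) implies, for large $\Lambda$,
\begin{equation}\label{eq:near}
\|u\|_{\cX_\sigma}\leq C\|\hat P(\sigma)u\|_{\cY_\sigma},\qquad u\in\CIc(\{x>\Lambda|\sigma|\}).
\end{equation}

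\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Suppose that \eqref{E} holds. Then (a) is Proposition~\ref{prop:nec}, and (c) follows from \eqref{eq:limest} and Lemma~\ref{lem:pert}. Letting $\sigma\to0$ in \eqref{E} for a fixed test function shows that $P(0):\Hb^{s,l-\alpha}\to\Hb^{s-2,l-\alpha+2}$ is bounded below. For $f\in\CIc$, a sequence $\hat P(\sigma_j)^{-1}f$ with $\sigma_j\to0$ converges weakly in $H^s_{\mathrm{loc}}$. By \eqref{eq:norm} and lower semicontinuity its limit $u$ lies in $\Hb^{s,l-\alpha}$, and $P(0)u=f$. This proves (b).

Conversely, assume (a)--(c) and $l<l_0$. Split a test function $u$ into three pieces by a partition of unity in $x/|\sigma|$. Apply \eqref{eq:far} and \eqref{eq:near} to the two outer pieces. On the middle piece $x^{-2}\hat P(\sigma)$ is uniformly elliptic with bounded coefficients, and we use the elliptic estimate. The commutators are of first order and supported where $x\sim|\sigma|$. We obtain
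\begin{equation}\label{eq:glue}
\|u\|_{\cX_\sigma}\leq C\Big(\|\hat P(\sigma)u\|_{\cY_\sigma}+\|\chi(x/|\sigma|)u\|_{\Hb^{s-1,l-\alpha}}\Big)
\end{equation}
for small $\sigma$ and a fixed $\chi\in\CIc((0,\infty))$.

Suppose that the inequality in \eqref{E} fails. By Lemma~\ref{lem:pert} there are $\sigma_j\to0$ and test functions $u_j$ with $\|u_j\|_{\cX_{\sigma_j}}=1$ and $\|\hat P(\sigma_j)u_j\|_{\cY_{\sigma_j}}\to0$. Put $\ep_j=|\sigma_j|$ and $v_j=\ep_j^{\alpha-l-n/2}\delta_{\ep_j}^*u_j$. Along a subsequence $\sigma_j/\ep_j\to\sigma$, the rescaled operators converge to a limit, and, by \eqref{eq:scale}, $v_j$ converges weakly in $H^s_{\mathrm{loc}}(\cC)$ to some $v\in\cX_\sigma$. Then $\hat P_\infty(\sigma)v=0$. The convergence is strong in $H^{s-1}_{\mathrm{loc}}$, so $v\neq0$ by \eqref{eq:glue}. This contradicts (c).

Thus the inequality holds on $\cD_\sigma$ for small $\sigma$. For $\im\sigma>0$, invertibility follows from Proposition~\ref{prop:index}. The norms depend only on $|\sigma|$, so weak limits along the arcs $|\sigma|=\mathrm{const}$ give surjectivity for real $\sigma$ as well.
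\end{proof}

We also record that the weight of a solution can be moved as long as the estimates persist.

\begin{lemma}\label{lem:shift}
Fix a limit, $\sigma\neq0$, one of the two ends $x\to0$, $x\to\infty$ of $\cC$, and an interval $J$. Suppose that for each $c\in J$
$$
\|x^{-c}u\|_{\cX_\sigma}\leq C_c\|x^{-c}\hat P_\infty(\sigma)u\|_{\cY_\sigma}
$$
for test functions supported sufficiently near that end. Let $\hat P_\infty(\sigma)v=0$ near the end. If $x^{-c}v\in\cX_\sigma$ near the end for one $c\in J$, then this is so for all $c\in J$.
\end{lemma}

\begin{proof}
Fix $c\in J$. By Lemma~\ref{lem:pert}, applied to $e^\phi\hat P_\infty e^{-\phi}-\hat P_\infty$, the estimate holds with the weight $x^{-c}e^{\phi(t)}$ and the constant $2C_c$, provided that $\phi'$ and finitely many of its derivatives are small. Let $c_1,c_2$ be close to $c$, and suppose that $x^{-c_1}v\in\cX_\sigma$ near the end. Choose $\phi$ with $\phi(0)=0$, $\phi'=c_2-c$ for $|t|\leq j$, and $\phi'=c_1-c$ for $|t|\geq j+1$. By density the estimate applies to $\chi v$, where $\chi$ is a fixed cutoff to the end. Its right side involves only $[\hat P_\infty,\chi]v$, so it stays bounded as $j\to\infty$. Hence $x^{-c_2}\chi v\in\cX_\sigma$. The property in question is thus locally constant in $c$.
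\end{proof}

\section{The spectral family}\label{sec:sa}

We return to the setting of Theorem~\ref{thm:main}, where $\Gamma=0$. Each limit has the form $P_\infty=\nabla^*\nabla+U$, with $\nabla=d+i\mathbf a$. Here $\mathbf a$ is a real one-form with $S^0$ coefficients in $dt,dy$, and $U\in x^2S^0$ is real. If $(1+x)w$ and $P_\infty w$ lie in $L^2$, integration by parts with the cutoffs $\chi(\ep t)$ shows that $|\nabla w|_g\in L^2$, and that $P_\infty$ is symmetric on such functions. So eigenvalues are real, and eigenfunctions with distinct eigenvalues are orthogonal. We call the end $x\to\infty$ the tip.

Fix $\sigma\neq0$ and suppose that $v\in\Hr^{s,r,l}$ solves $\hat P_\infty(\sigma)v=0$ near $x=0$. Then $(\Delta_{g_\infty}+1)v\in\Hr^{s-1,r,l}$ there. The operator $\Delta_{g_\infty}+1$ is elliptic with weight $\ang{x\xi}^2$, so $s$ can be raised arbitrarily.

\begin{lemma}\label{lem:flux}
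Let $\kappa>0$, $\sigma\in\RR\setminus\{0\}$ and $\hat P_\infty(\sigma)v=0$. Suppose that $xv\in L^2$ near the tip, and that $v\in\Hr^{s,r_1,l_1}$ near $x=0$ for some $s,l_1$ and some $r_1>-1/2$. Then $v$ and all its derivatives are $O(x^\infty)$ as $x\to0$.
\end{lemma}

\begin{proof}
Let $r_2>r_1$. Choose an integer $k\geq\max(2,r_1-l_1)$ so large that the orders $(r',r'-k)$ satisfy (i) for all $r'\in[r_1,r_2]$. Near $x=0$ we have
$$
v\in\Hr^{k,r_1,l_1}\subset\Hr^{k,r_1,r_1-k}=\Hb^{k,r_1-k}.
$$
By Lemma~\ref{lem:Theta}, Proposition~\ref{prop:far} and Lemma~\ref{lem:shift}, $v\in\Hb^{k,r_2-k}$ there.

Let $w=e^{i\sigma\vr}v$ and $Z=\operatorname{grad}\vr$, and denote the level sets of $\vr$ by $Y_\vr$. The flux $\im\int_{Y_\vr}\bar w\,\nabla_Zw$ is independent of $\vr$. Near the tip $xw\in L^2$, and $|\nabla w|_g\in L^2$ by elliptic regularity. So the flux divided by $\vr$ is integrable at $\vr=0$, and the flux vanishes. This gives $|\sigma|\|v\|_{L^2(Y_\vr)}\leq\|\nabla_Zv\|_{L^2(Y_\vr)}$. On the shell $j<t<j+1$, with $j$ large, the interpolation inequality for derivatives now yields
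$$
\|v\|\leq Ce^{-j}\||dv|\|\leq\tfrac12\|v\|+C'e^{-jk}\sum_{|\beta|\leq k}\|\pa_{t,y}^\beta v\|.
$$
Absorb the first term on the right, multiply by $e^{jr_2}$, and sum the squares. We get $x^{-r_2}v\in L^2$ near $x=0$. Since $r_2$ is arbitrary, elliptic regularity completes the proof.
\end{proof}

The next lemma is a Rellich theorem for convex ends. Results of this kind are known, see \cite{IS1}; we give a proof for our operators by the method of Kato \cite{Ka}.

\begin{lemma}\label{lem:Rellich}
If $K\geq c_0>0$ on a limit, then this limit has no positive eigenvalue.
\end{lemma}

\begin{proof}
Let $\pa=\nabla_Z+\frac12\Div Z$. Solving $\pa u=0$ identifies the spaces $L^2(Y_\vr)$ unitarily. Under this identification $\pa$ is $d/d\vr$, which we denote by a prime, and
$$
P_\infty=-\pa^2+\mathsf A(\vr),\qquad\ang{\mathsf Au,u}=\|\nabla^Tu\|^2+\ang{U_1u,u}.
$$
Here $\nabla^T$ is the tangential part of $\nabla$, measured with $g$, and $U_1\in x^2S^0$ is real. If $\pa u=0$, the derivative of $\|\nabla^Tu\|^2$ is $-2\int\Hess\vr(\nabla^Tu,\overline{\nabla^Tu})$ plus terms $O(\vr^{-2})\|u\|\|\nabla^Tu\|$ coming from $d\Div Z$ and $d\mathbf a$. With $c=\min(c_0,1)$ we therefore have, as forms,
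$$
\vr\mathsf A'+c\mathsf A\leq C\vr^{-2}.
$$
Let $w$ be an eigenfunction with eigenvalue $E>0$. Let $\phi(\vr)$ be non-decreasing and eventually constant, and put $u=e^\phi w$, $\Phi=\phi'^2-\phi''$. Then $u''-2\phi'u'+(E+\Phi-\mathsf A)u=0$. So $\cE=\|u'\|^2+\ang{(E+\Phi-\mathsf A)u,u}$ satisfies
$$
(\vr^c\cE)'\geq\vr^{c-1}\big(cE-C\vr^{-2}+c\Phi+\vr\Phi'\big)\|u\|^2.
$$
Take $\phi'=\lambda\vr^{-c/4}\chi(\vr/\vr_2)$, where $\lambda\geq1$ and $0\leq\chi\in\CIc(\RR)$ equals $1$ on $[0,1]$. For $\vr\leq\vr_2$,
$$
c\Phi+\vr\Phi'\geq\frac c2\phi'^2-\frac c{4\vr}\phi'\geq-\vr^{-2}.
$$
For $\vr\geq\vr_2$ the left side is $O(\lambda^2\vr_2^{-c/2})$. Hence there is $\vr_0$, independent of $\lambda$, such that $\vr^c\cE$ is non-decreasing on $[\vr_0,\infty)$ once $\vr_2$ is large in terms of $\lambda$. Since $\cE$ is integrable there and $c\leq1$, it follows that $\cE\leq0$. Thus $\lambda^2\vr^{-c/2}\|w(\vr)\|^2\leq\ang{\mathsf Aw,w}(\vr)$ for each $\vr\geq\vr_0$ and every $\lambda$. So $w=0$ for $\vr\geq\vr_0$, and $w\equiv0$ by unique continuation.
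\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:gen} and Lemma~\ref{lem:Theta}, \eqref{E} is equivalent to (i), (ii) and (c). Assume (i) and (ii).

Let $\mathcal I$ be the set of $l'$ for which $P:\Hb^{2,l'}\to\Hb^{0,l'+2}$ is invertible. It is open, and by duality it is symmetric about $-1$. The spaces are nested, so the inverses at two weights are compatible, and $\mathcal I$ is an interval by interpolation. Hence it contains the segment from $l-\alpha$ to $-1$. Estimate \eqref{eq:near} holds for every weight in $\mathcal I$ and passes to the limits. By Lemma~\ref{lem:shift} and elliptic regularity, a solution of $\hat P_\infty(\sigma)v=0$ near the tip satisfies
\begin{equation}\label{eq:tip}
v\in\cX_\sigma\ \text{near the tip}\iff xv\in L^2\ \text{near the tip}.
\end{equation}

Suppose (iii) holds, and let $v\in\cX_\sigma$ satisfy $\hat P_\infty(\sigma)v=0$. Then $w=e^{i\sigma\vr}v$ solves $P_\infty w=\sigma^2w$. It is square integrable near $x=0$: for $\im\sigma>0$ because of the exponential factor, and for real $\sigma$ by Lemma~\ref{lem:flux}. By \eqref{eq:tip} and (iii), $w=0$. Thus (c) holds, and with it \eqref{E}.

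Conversely, suppose that \eqref{E} holds, and let $w$ be an eigenfunction of a limit with eigenvalue $\sigma^2\neq0$. If $\sigma$ is real, then $v=e^{-i\sigma\vr}w$ lies in $\cX_\sigma$, by \eqref{eq:tip} and Lemma~\ref{lem:flux} with $s=r_1=l_1=0$. This contradicts (c). Otherwise we may take $\sigma\in i(0,\infty)$. Let $f\in\CIc(\cC)$. Solving the rescaled equations on $X$ and taking a weak limit, using \eqref{eq:scale}, we find $v\in\cX_\sigma$ with $\hat P_\infty(\sigma)v=e^{-i\sigma\vr}f$. By \eqref{eq:tip}, $u=e^{i\sigma\vr}v$ satisfies $(1+x)u\in L^2$. Hence $\ang{f,w}=\ang{(P_\infty-\sigma^2)u,w}=0$ for every $f$, a contradiction. This proves the equivalence.

Now let \eqref{E} hold, $\im\sigma>0$ and $f\in\CIc(X^\circ)$. Then $e^{i\sigma/x}\hat P(\sigma)^{-1}e^{-i\sigma/x}f$ is an $L^2$ solution of $(P-\sigma^2)u=f$. The operator $P$ is essentially self-adjoint, with essential spectrum in $[0,\infty)$. Since $P-\sigma^2$ has dense range, $\sigma^2$ is not an eigenvalue, and this solution is $(P-\sigma^2)^{-1}f$. The estimate and injectivity give weak continuity up to real $\sigma\neq0$.

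In case (A) every limit is homogeneous. The dilates of an eigenfunction with non-zero eigenvalue would then have distinct eigenvalues, and so be mutually orthogonal. This contradicts the strong continuity of dilations on $L^2$. In case (B) every limit is non-negative on test functions. By the cutoff argument at the start of this section it has no negative eigenvalue, and Lemma~\ref{lem:Rellich} excludes positive ones.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Lap}]
We show that $\mathcal I=(-n/2,n/2-2)$ for $P=\Delta_g$, assuming only \eqref{eq:metric}. The constants lie in $\Hb^{2,l'}$ for $l'<-n/2$. Since $\mathcal I$ is open and symmetric about $-1$, it is contained in the stated interval. For the converse we may assume $n\geq3$.

Hardy's inequality $\|xu\|\leq C\||du|_g\|$ holds for metrics which are conic near $Y$, and hence for $g$, which is comparable to one. So $-1\in\mathcal I$, and $\mathsf G=x\Delta_g^{-1}x$ is bounded and self-adjoint on $L^2$. Let $1_j$ be the indicator function of $j\leq t<j+1$. The function $u=\Delta_g^{-1}x1_jf$ is harmonic in $t<j$. Interior estimates give $|u|\leq Ce^{-(n-2)j/2}\|f\|$ on $t=j-1$, and the maximum principle extends this to $t\leq j-1$. Together with self-adjointness this gives
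$$
\|1_i\mathsf G1_j\|\leq Ce^{-(n-2)|i-j|/2}.
$$
By Schur's test, $x^{-c}\mathsf Gx^c$ is bounded for $|c|<(n-2)/2$. By elliptic regularity and density of test functions, $-1+c\in\mathcal I$.
\end{proof}

\section{Examples}\label{sec:ex}

In each example only the behavior near $Y$ is specified.

\begin{ex}
If \eqref{eq:metric} holds and $|g-g_0|_{g_0}\to0$, however slowly, then every limit metric is $g_0$. So $K=1$, and Corollary~\ref{cor:Lap} applies with $\kappa=1$.

For a long range metric, $g-g_0\in S^{-\delta}$ with $0<\delta<1$, the second condition in \eqref{eq:metric} can always be arranged by changing the phase. If the error in the eikonal equation is $e\in S^{-a}$ with $\delta\leq a<1$, adding $-\frac12\int^\vr e\,d\vr$ to the phase reduces it to $S^{-a-\delta}$. After finitely many steps we take the new phase as $1/x$. This changes neither the symbol classes nor the spaces.
\end{ex}

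\begin{ex}
Let $g=d\vr^2+\vr^2g_Y(t)$ satisfy \eqref{eq:metric} and $\pa_tg_Y\geq-2(1-c_0)g_Y$ with $c_0>0$. Then $K\geq c_0$. We claim that $\kappa=1$, however small $c_0$ is.

By \eqref{eq:theta}, $\int\sin\theta\,d\tau\leq\pi/c_0$ on each geodesic of a limit. The angular momentum $\eta\in T^*Y$ has $g_Y(t)$-length $\vr\sin\theta$. Hamilton's equations give $\dot y=O(\sin\theta)$ and $\dot\eta=O(|\eta|\sin\theta)$. Measuring $\eta$ with a fixed metric on $Y$, we see that $\log(\vr\sin\theta)$ has uniformly bounded oscillation. Its derivative is $(1-K)\cos\theta$. Now $\cos\theta$ changes sign once, and $1-|\cos\theta|\leq\sin\theta$. So the integral of $1-K$ over any interval is uniformly bounded, and $\kappa=1$.
\end{ex}

\begin{ex}
For a vector field $W$ on $(Y,g_Y)$, let $g$ have the dual metric function
$$
\big(\xi_\vr+\vr^{-1}\eta(W)\big)^2+\vr^{-2}|\eta|_{g_Y}^2.
$$
Then \eqref{eq:metric} and (A) hold, $V=\pa_t+W$, and $K=1+g_Y(\nabla_{\mathbf e}W,\mathbf e)$, with $\mathbf e$ now normalized by $g_Y$.

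On the round sphere in $\RR^n$ take $W=\ep\operatorname{grad}y_n$ with $\ep\geq0$. Then $K=1-\ep y_n$. Geodesics close to the ray over the north pole show that $\kappa=1-\ep$. For $n\geq3$ and $\ep<1$, \eqref{E} therefore holds for $\Delta_g$ exactly when
$$
r>-\tfrac12,\qquad l<-\tfrac12-\ep(r-l),\qquad|\alpha-l-1|<\tfrac{n-2}2.
$$
For $\ep\geq1$ it never holds.

On the flat torus $(\RR/2\pi\mathbb Z)^3$ take $W=\frac14(\cos16y_3,\sin16y_3,0)$. At every point $K=-1$ in some direction, so the spheres are nowhere convex. Nevertheless $\kappa=1$. Indeed, on a unit speed geodesic $\dot\xi_\vr=1-\xi_\vr\cos\theta$ and $|\xi_\vr-\cos\theta|\leq1/4$. So $|\xi_\vr|\leq1/2$ only on an interval of length at most $2$, before which $\cos\theta\leq-1/4$ and after which $\cos\theta\geq1/4$. Also $\eta_1,\eta_2$ are constant and $|\dot\eta_3|\leq4|(\eta_1,\eta_2)|$. Hence $|\eta|=\vr\sin\theta$ changes by a factor of at most $1+4T$ in time $T$. It follows that $|\cos\theta|\to1$ uniformly exponentially, and \eqref{eq:theta} gives $\int_0^TK=T+O(\log T)$.
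\end{ex}

\begin{ex}\label{ex:periodic}
Let $U_0\in\CIc(\RR)$ be real and such that $-1$ is the only negative eigenvalue of $-\pa_t^2+U_0$. Let $U$ be its periodization with a large period. The spectrum of $-\pa_t^2+U$ is then close to $\{-1\}\cup[0,\infty)$, and so avoids the numbers $-(j+\frac12)^2$, $j=0,1,\dots$. On $\RR^3$ let $P=\Delta+\vr^{-2}U(t)$ near infinity.

There $x^{-1}Px^{-1}$ is unitarily equivalent to $-\pa_t^2+U+\Delta_{\mathbb S^2}+\frac14$, which is invertible on $L^2(\RR\times\mathbb S^2)$. Thus $P:\Hb^{2,-1}\to\Hb^{0,1}$ is Fredholm, and its index is zero by symmetry. By unique continuation and first order perturbation theory, adding a small non-zero potential $U_2\geq0$ of compact support makes it invertible. So (i) and (ii) hold for $l<-1/2<r$ and $\alpha=l+1$.

However, since $-1+\frac14<0$, the quadratic form of $P$ is negative on an infinite dimensional space. The negative eigenvalues of $P$ therefore accumulate at $0$. Hence \eqref{E} fails, and so does (iii).
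\end{ex}

\end{document}
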